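\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Multiquadratic Analogue of Artin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Assuming the generalized Riemann hypothesis, Stadnik showed that the units of a real multiquadratic field have index $(p-1)/2$ modulo a positive density of split primes $p$ exactly when some unit has norm $-1$. We give a short proof of this theorem and of its density formula, without Minkowski units, genus theory, the effective Chebotarev theorem or the Brun--Titchmarsh inequality.
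\end{abstract}

\section{Introduction}

Artin's conjecture of 1927 predicts that an integer which is neither $-1$ nor a square generates $\FF_p^\times$ for a positive proportion of the primes $p$. Hooley \cite{H} derived it in 1967 from the generalized Riemann hypothesis for Dedekind zeta functions (GRH). His method was extended to number fields by Cooke and Weinberger \cite{CW} and Lenstra \cite{Le}, to simultaneous primitive roots by Matthews \cite{Ma}, and to units of real quadratic fields by Chen, Kitaoka and Yu \cite{CKY} and Roskam \cite{R1}, \cite{R2}. Kitaoka \cite{Ki} studied the unit groups of general number fields. Our subject is a question of Stadnik \cite{St}:

\medskip
\textit{How often is the image of $\mO_K^\times$ in $(\mO_K/p\mO_K)^\times$ as large as the norm allows?}
\medskip

Let $K$ be a totally real multiquadratic field of degree $n\geq 2$, with Galois group $G$, discriminant $\Delta$ and unit group $U=\mO_K^\times$. Let $p$ be an odd prime that splits completely in $K$. Units have norm $\pm1$, so their image has index at least $(p-1)/2$. As in \cite{St}, we say that $K$ has \textit{minimal index mod $p$} when equality holds.

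Throughout, $l$ is an odd prime, and $k$ and $d$ are odd squarefree positive integers. Put
$$K_k=K\bigl(\zeta_k,\sqrt[k]{U}\bigr),\qquad G_k=\Gal(K_k/K(\zeta_k)).$$
The Kummer pairing identifies $G_l$ with the $G$-module $\Hom(U,\langle\zeta_l\rangle)$; see Lemma \ref{kummer}. Let $C_k$ be the set of $\sigma\in G_k$ such that, for every $l\mid k$, the restriction of $\sigma$ to $K_l$ fails to generate this module. Finally, put
$$b_l=\frac{1}{l-1}\left(1-\frac{(l-1)^{n-1}}{l^{n-1}}\right).$$
We give a new proof of the main theorem of \cite{St}.

\medskip
\noindent\textbf{Theorem \ref{main}} (Stadnik)
\textit{Assume GRH. The completely split primes modulo which $K$ has minimal index have positive natural density if and only if $K$ has a unit of norm $-1$. In that case their density is}
$$c=\frac{1}{2n}\Biggl(\,\sum_{\substack{k\mid\Delta\\ k\text{ odd}}}\frac{\mu(k)|C_k|}{[K_k:K]}\Biggr)\prod_{l\nmid 2\Delta}(1-b_l).$$

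The statement in \cite{St} also assumes that $2$ has ramification index at most $2$ in $K$, which we do not need, and it leaves the restriction to odd $k$ unwritten. See Remark \ref{statement} for both points.

For example, take $K=\QQ(\sqrt5,\sqrt{13})$, which has a unit of norm $-1$. The degrees $[K(\zeta_k):K]$ for $k=5,13,65$ are $2,6,12$. By formula (\ref{term}) below, the sum over $k$ is $(1-2b_5)(1-2b_{13})$. This recovers the Euler product that Stadnik evaluates as $0.0514\ldots$.

\medskip
\textbf{Relationship to earlier proofs.} In \cite{St}, minimal index is translated into a Frobenius condition by comparing Galois modules and constructing a Minkowski unit suited to each $l$. The primes are then counted with the effective Chebotarev theorem and the Brun--Titchmarsh inequality. Positivity comes from repeating the count over the genus field. Today the counting could be taken from a general theorem of J\"arviniemi and Perucca \cite[\S4]{JP}. That theorem rests on the same two analytic tools, and one would still have to make the translation, evaluate the density and check that it is nonzero. We use no result from either paper, and we simplify each of the three stages.

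For the translation, we compute the order of the image of $U$ directly. One unit of norm $-1$ accounts for its $2$-part, and the fundamental units of the quadratic subfields account for its odd part. A single relative norm proves the converse. For positivity, we exhibit one admissible automorphism at each finite level. We therefore never have to separate the conditions at different ramified primes.

For the counting, we must discard the primes $p\leq x$ that fail because of a large prime $l\mid p-1$. In Hooley's argument, and in \cite{St} and \cite{JP}, the Brun--Titchmarsh inequality handles the $l$ that lie within a power of $\log x$ of $\sqrt x$. Only upper bounds are needed at this stage, so we use a smoothed prime ideal theorem, which saves a logarithm. The troublesome $l$ then lie within a constant factor of $\sqrt x$, and for them it suffices that $p$ is coprime to a fixed integer.

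\medskip
\textbf{Borrowed ideas.} Passing to the quadratic subfields is Stadnik's idea, as is the use of squaring in $\FF_2[G]$ \cite[\S3]{St}. The division of the $l$ into ranges and the treatment of the largest $l$ are Hooley's. We hold the lowest cutoff fixed while $x\to\infty$, as in \cite{Le} and \cite{JP}. Smoothing to save a logarithm is a standard device, used for the least prime ideal in \cite{LO}. We have not seen it used to remove the Brun--Titchmarsh inequality from Hooley's method.

\medskip
\textbf{The role of GRH.} The hypothesis enters only through Theorem \ref{pit}, in the proof of Lemma \ref{onel}. Proofs of GRH have been proposed in recent preprints, for instance \cite{Liu}. We do not rely on them, and we keep GRH as a hypothesis.

\medskip
\textbf{Organization.} Section \ref{reform} expresses minimal index through the quadratic units. Section \ref{finite} finds the density when finitely many $l$ are taken into account. Section \ref{analytic} bounds the effect of the remaining $l$ and finishes the proof. Section \ref{ray} gives the consequence for ray class fields.

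\section{Reformulation in terms of quadratic units}\label{reform}

We regard $K$ as a subfield of $\mathbb{R}$. Let $F_1,\ldots,F_{n-1}$ be its quadratic subfields. Let $\epsilon_i>1$ be the fundamental unit of $F_i$, and let $\chi_i:G\to\{\pm1\}$ be the character with kernel $\Gal(K/F_i)$.

\subsection{The restriction on $K$}

Let $p$ be an odd prime that splits completely in $K$, and fix a prime $\p$ above it, so that $\mO_K/\p=\FF_p$. By the Chinese remainder theorem, reduction of units modulo $p$ is the map
$$\psi:U\longrightarrow\prod_{g\in G}\FF_p^\times,\qquad \psi(u)=(g(u)\bmod\p)_{g\in G}.$$
The product of the coordinates of $\psi(u)$ is $N_{K/\QQ}(u)\bmod p$. Hence $\psi(U)$ lies in the group $B$ of tuples with product $\pm1$, which has order $2(p-1)^{n-1}$ and index $(p-1)/2$. Minimal index means that $\psi(U)=B$. Since $B$ contains tuples with product $-1$, we obtain one direction of the theorem.

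\begin{pro}\label{necessary}
If $K$ has minimal index modulo some completely split prime, then $K$ has a unit of norm $-1$. \qed
\end{pro}

From now until the statement of Theorem \ref{main}, we assume that $\eta\in U$ has norm $-1$. Then $N_{K/F_i}(\eta)$ is a unit of $F_i$ of norm $-1$, so $N_{F_i/\QQ}(\epsilon_i)=-1$. Thus
\begin{equation}\label{eigen}
g(\epsilon_i)=\chi_i(g)\,\epsilon_i^{\chi_i(g)}\qquad(g\in G).
\end{equation}

\subsection{Transition from $\psi$ to the units $\epsilon_i$}

\begin{thm}\label{criterion}
The field $K$ has minimal index mod $p$ if and only if $p\equiv3\pmod4$ and every $\epsilon_i^2$ has order $(p-1)/2$ modulo $\p$.
\end{thm}

\begin{proof}
Write $h=(p-1)/2$ and $a_i=\epsilon_i^2\bmod\p$.

Suppose that $\psi(U)=B$. Fix $i$ and a generator $t$ of $\FF_p^\times$. Choose $u\in U$ such that $\psi(u)$ has coordinate $t$ at the identity, $t^{-1}$ at one element outside $\ker\chi_i$, and $1$ elsewhere. Then $N_{K/\QQ}(u)=1$, so $N_{K/F_i}(u)$ is a unit of $F_i$ of norm $1$. It therefore has the form $\pm\epsilon_i^{2j}$, and it is congruent to $t$ modulo $\p$. Hence $-1$ and the square $a_i$ generate $\FF_p^\times$. It follows that $-1$ is a nonsquare, so $p\equiv3\pmod 4$, and that $a_i$ has order $h$.

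Conversely, suppose that $h$ is odd and that each $a_i$ has order $h$. Since $|B|=2^nh^{n-1}$, it is enough to show that both $2^n$ and $h^{n-1}$ divide $|\psi(U)|$.

For $u\in U$, let $\lambda(u)\in\FF_2[G]$ be the sum of those $g$ for which $g(u)$ is a nonsquare modulo $\p$. The homomorphism $\lambda$ factors through $\psi$. Its image is an ideal, because $\lambda(g(u))=g^{-1}\lambda(u)$. The conjugates of $\eta$ multiply to the nonsquare $-1$, so $\lambda(\eta)$ is a sum of an odd number of elements of $G$. Squaring is additive in $\FF_2[G]$ and each $g^2=1$, so $\lambda(\eta)^2=1$. Hence $\lambda$ is onto, and $2^n$ divides $|\psi(U)|$.

By (\ref{eigen}), $\psi(\epsilon_i^2)=(a_i^{\chi_i(g)})_g$, an element of order $h$. A relation among these elements reads
$$\prod_i a_i^{e_i\chi_i(g)}=1\qquad\text{for all }g\in G.$$
Raise it to the power $\chi_j(g)$ and multiply over $g$. Orthogonality of characters gives $a_j^{ne_j}=1$, and so $h\mid e_j$, since $n$ is a power of $2$. The $\psi(\epsilon_i^2)$ thus generate a subgroup of order $h^{n-1}$.
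\end{proof}

Equivalently, the $n-1$ numbers $-\epsilon_i^2$ must all be primitive roots modulo $\p$.

\subsection{Transition to splitting conditions}

Put $L_{i,l}=K(\zeta_l,\sqrt[l]{\epsilon_i})$. As $l$ is odd, (\ref{eigen}) shows that this field is Galois over $\QQ$. Let $P_{i,l}$ be the set of rational primes that split completely in it. By Hensel's lemma in $K_\p=\QQ_p$, a prime $p$ that splits completely in $K$ satisfies
\begin{equation}\label{split}
p\in P_{i,l}\iff l\mid p-1\ \text{ and }\ \epsilon_i^{(p-1)/l}\equiv1\pmod{\p}.
\end{equation}
Let $S$ be the set of completely split primes modulo which $K$ has minimal index, and let $S_1$ be the set of completely split primes $p\equiv3\pmod4$. For $p\in S_1$, the order of $\epsilon_i^2$ is a proper divisor of the odd number $(p-1)/2$ exactly when the right side of (\ref{split}) holds for some $l$. So Theorem \ref{criterion} says that
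\begin{equation}\label{setS}
S=S_1\setminus\bigcup_{i,l}P_{i,l}.
\end{equation}

\section{Kummer extensions of multiquadratic fields}\label{finite}

\subsection{Determination of the groups $G_k$}

For $\sigma\in G_k$, we call the roots of unity $\sigma(\sqrt[l]{\epsilon_i})/\sqrt[l]{\epsilon_i}$, where $l\mid k$ and $1\leq i\leq n-1$, the \textit{coordinates} of $\sigma$.

\begin{lem}\label{kummer}
The coordinates give an isomorphism
$$G_k\cong\prod_{l\mid k}\Hom(U,\langle\zeta_l\rangle)\cong\prod_{l\mid k}\langle\zeta_l\rangle^{n-1}.$$
An element of $G_l$ lies in $C_l$ if and only if one of its coordinates is $1$.
\end{lem}

\begin{proof}
By Dirichlet's unit theorem, $U/U^l$ has dimension $n-1$ over $\FF_l$. The class of $\epsilon_i$ is nontrivial, since $N_{K/F_i}(\epsilon_i)=\epsilon_i^{n/2}$ is not an $l$th power in $F_i$. By (\ref{eigen}), $G$ acts on this class through $\chi_i$. The characters are distinct modulo $l$, so the $\epsilon_i$ form a basis of $U/U^l$.

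Let $l\mid k$, and suppose that $u\in U$ is an $l$th power in $K(\zeta_k)$. Then its real $l$th root $v$ lies in that abelian field, so the real field $K(v)$ is normal over $K$. As $X^l-u$ has only one real root, $v\in K$. Thus $U/U^l$ injects into $K(\zeta_k)^\times$ modulo $l$th powers. By Kummer theory, $K_l(\zeta_k)/K(\zeta_k)$ has Galois group $\Hom(U,\langle\zeta_l\rangle)\cong\langle\zeta_l\rangle^{n-1}$. These extensions have coprime degrees and compositum $K_k$, which proves the first assertion.

The group $G$ acts on the $n-1$ factors of $G_l$ through the distinct characters $\chi_i$. Hence the submodules of $G_l$ are the products of some of these factors, and the second assertion follows.
\end{proof}

Counting coordinates, we find
\begin{equation}\label{term}
\frac{|C_d|}{[K_d:K]}=\frac{1}{[K(\zeta_d):K]}\prod_{l\mid d}\left(1-\frac{(l-1)^{n-1}}{l^{n-1}}\right).
\end{equation}

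\begin{lem}\label{noi}
The field $K_k$ does not contain $\sqrt{-1}$.
\end{lem}

\begin{proof}
Write $F_i=\QQ(\sqrt{m_i})$ with $m_i$ squarefree. Since $\epsilon_i$ has norm $-1$, the equation $a^2-m_ib^2=-4$ has an integer solution. Every odd prime $l\mid m_i$ is therefore $1$ modulo $4$, and so $\sqrt l\in\QQ(\zeta_l)$. Hence $K(\zeta_k)\subseteq\QQ(\sqrt2,\zeta_s)$ for some odd $s$. The prime $2$ has ramification index $2$ in the latter field, but $4$ in $\QQ(\sqrt2,\sqrt{-1})$. So $\sqrt{-1}\notin K(\zeta_k)$. This suffices, because $[K_k:K(\zeta_k)]$ is odd.
\end{proof}

\subsection{The density for finitely many primes $l$}

Let $S_k$ be the set of primes in $S_1$ that lie in no $P_{i,l}$ with $l\mid k$.

\begin{pro}\label{level}
The set $S_k$ has natural density
$$c_k=\frac1{2n}\sum_{d\mid k}\frac{\mu(d)|C_d|}{[K_d:K]},$$
and $c_k>0$. If $l\nmid k\Delta$, then $c_{kl}=(1-b_l)c_k$.
\end{pro}

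\begin{proof}
For $l\mid k$, call $\sigma\in\Gal(K_k/K)$ \textit{bad at $l$} if it is trivial on some $L_{i,l}$. By Lemma \ref{kummer}, this means that $\sigma|_{K_l}\in C_l$. Call $\sigma$ \textit{good} if it is bad at no $l\mid k$.

A prime unramified in $K_k(\sqrt{-1})$ lies in $S_k$ exactly when its Frobenius fixes $K$, moves $\sqrt{-1}$, and is good on $K_k$. By Lemma \ref{noi}, $K_k(\sqrt{-1})$ has degree $2n[K_k:K]$ over $\QQ$, and each $\sigma$ has exactly one extension that moves $\sqrt{-1}$. By Chebotarev's density theorem, the density of $S_k$ is $1/(2n)$ times the proportion of good $\sigma$.

The proportion of $\sigma$ that are bad at every $l\mid d$ is $|C_d|/[K_d:K]$, so inclusion--exclusion gives the formula for $c_k$. By Lemma \ref{kummer}, some element of $G_k$ has no coordinate equal to $1$. It is good, so $c_k>0$.

If $l\nmid k\Delta$ and $d\mid k$, then $l$ is unramified in $K(\zeta_d)$ and totally ramified in $\QQ(\zeta_l)$. Hence $[K(\zeta_{dl}):K]=(l-1)[K(\zeta_d):K]$. By (\ref{term}), the term of $c_{kl}$ indexed by $dl$ is $-b_l$ times the term indexed by $d$.
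\end{proof}

\section{Application of the prime ideal theorem}\label{analytic}

\begin{nota}
For a set $P$ of primes, put $\theta(P,x)=\sum_{p\in P,\,p\leq x}\log p$. Implied constants depend at most on $K$.
\end{nota}

By partial summation, $P$ has natural density $\delta$ if and only if $\theta(P,x)/x\to\delta$. We also use Chebyshev's bound $\sum_{l\leq z}\log l\ll z$.

\subsection{Use of the generalized Riemann hypothesis}

We need the classical smoothed form of the prime ideal theorem. It comes from the explicit formula, in which the sum $\sum_\rho X^{\rho+1}/(\rho(\rho+1))$ over the zeros converges absolutely. Greni\'e and Molteni give a proof with numerical constants.

\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{pit}
Assume GRH. There is an absolute constant $A$ such that, for every number field $L$ of degree $n_L$ and discriminant $\Delta_L$, and every $X\geq3$,
$$\Biggl|\,\sum_{N\q^j\leq X}(X-N\q^j)\log N\q-\frac{X^2}{2}\Biggr|\leq AX^{3/2}\bigl(\log|\Delta_L|+n_L\bigr).$$
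The sum runs over the prime ideals $\q$ of $L$ and the integers $j\geq1$.
\end{thm}

\begin{lem}\label{onel}
Assume GRH. For all $i$ and $l$, and all $x\geq2$,
$$\theta(P_{i,l},x)\ll \frac{x}{l^2}+\sqrt x\,\log l.$$
\end{lem}

\begin{proof}
Let $L=L_{i,l}$. By Lemma \ref{kummer}, $n_L\geq l(l-1)$. Each step of the tower $K\subseteq K(\zeta_l)\subseteq L$ adjoins an $l$th root $\beta$ of a unit. Its different divides $l\beta^{l-1}$, and hence divides $l$. Therefore $|\Delta_L|\leq l^{2n_L}\Delta^{n_L/n}$, and $\log|\Delta_L|\ll n_L\log l$.

Apply Theorem \ref{pit} with $X=2x$. Above each $p\leq x$ in $P_{i,l}$ lie $n_L$ prime ideals of norm $p$, and each contributes at least $x\log p$ to the sum. All terms are nonnegative, so
$$n_L\,x\,\theta(P_{i,l},x)\ll x^2+x^{3/2}n_L\log l.$$
Now divide by $n_Lx$.
\end{proof}

\subsection{The contribution of large primes $l$}

For $y\geq2$, let $T_y$ be the union of all the sets $P_{i,l}$ with $l>y$.

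\begin{lem}\label{tail}
Assume GRH. Then $\displaystyle\limsup_{x\to\infty}\theta(T_y,x)/x\ll1/y$.
\end{lem}

\begin{proof}
It suffices to treat one value of $i$. Fix $y$. Since $\prod_p(1-1/p)=0$, we may also fix an integer $q\geq1$ with $\varphi(q)/q\leq y^{-3}$. Take $x$ so large that $\sqrt x/y\geq\max(q,x^{1/3})$. By (\ref{split}), a prime $p\leq x$ in $P_{i,l}$ satisfies
$$p=1+lr,\qquad 1\leq r<x/l,\qquad \epsilon_i^r\equiv1\pmod\p.$$
We bound the sum of $\log p$ over the primes that arise from each of three ranges of $l$.

\medskip
\textbf{Case 1:} $y<l\leq\sqrt x/y$. By Lemma \ref{onel}, the sum is
$$\ll x\sum_{l>y}\frac1{l^2}+\sqrt x\sum_{l\leq\sqrt x/y}\log l\ll\frac xy.$$

\textbf{Case 2:} $\sqrt x/y<l\leq y\sqrt x$. Here $r<y\sqrt x$. The primes $l$ and $1+lr$ exceed $q$, so both are coprime to $q$. For a given $l$, this confines $r$ to $\varphi(q)$ classes modulo $q$. The number of possible $r$ is therefore at most
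$$\varphi(q)\left(\frac{y\sqrt x}{q}+1\right)\leq\frac{2\sqrt x}{y^2}.$$
Since $\log p\leq\log x\leq3\log l$, the sum is at most
$$\frac{6\sqrt x}{y^2}\sum_{l\leq y\sqrt x}\log l\ll\frac xy.$$

\textbf{Case 3:} $l>y\sqrt x$. Here $r<\sqrt x/y$, and $p$ divides $N_{F_i/\QQ}(\epsilon_i^r-1)$. This is a nonzero integer of absolute value at most $2\epsilon_i^r$. So the sum is at most
\[\sum_{r<\sqrt x/y}\log(2\epsilon_i^r)\ll\frac{x}{y^2}.\qedhere\]
\end{proof}

\subsection{Existence and nonvanishing of the density}

Assume GRH, and let $k(y)$ be the product of the odd primes up to $y$. By (\ref{setS}),
$$S\subseteq S_{k(y)}\subseteq S\cup T_y.$$
Proposition \ref{level} and Lemma \ref{tail} now give
\begin{equation}\label{squeeze}
c_{k(y)}-O(1/y)\leq\liminf_{x\to\infty}\frac{\theta(S,x)}{x}\leq\limsup_{x\to\infty}\frac{\theta(S,x)}{x}\leq c_{k(y)}.
\end{equation}
Let $D$ be the product of the odd primes dividing $\Delta$. For $y\geq D$, Proposition \ref{level} shows that
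$$c_{k(y)}=c_D\prod_{l\leq y,\ l\nmid2\Delta}(1-b_l),\qquad c_D>0.$$
We have $0<b_l<1/2$ and $b_l\leq(n-1)/(l(l-1))$, so the product tends to a positive limit as $y\to\infty$. By (\ref{squeeze}), $S$ has the positive density $c_D\prod_{l\nmid2\Delta}(1-b_l)$. Together with Proposition \ref{necessary}, this proves the theorem.

\begin{thm}\label{main}
Assume GRH, and let $K$ be a totally real multiquadratic field of degree $n\geq2$ and discriminant $\Delta$. The completely split primes modulo which $K$ has minimal index have positive natural density if and only if $K$ has a unit of norm $-1$. In that case their density is
$$c=\frac{1}{2n}\Biggl(\,\sum_{\substack{k\mid\Delta\\ k\text{ odd}}}\frac{\mu(k)|C_k|}{[K_k:K]}\Biggr)\prod_{l\nmid 2\Delta}\left(1-\frac{1}{l-1}\left(1-\frac{(l-1)^{n-1}}{l^{n-1}}\right)\right).$$
\end{thm}

\begin{rem}\label{statement}
The hypothesis $e_2(K/\QQ)\leq2$ of \cite{St} holds automatically when there is a unit of norm $-1$, by the proof of Lemma \ref{noi}.

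The sum in \cite{St} is printed over $k\mid\Delta$, which agrees with ours for odd $\Delta$. For even $\Delta$ it must be read over odd $k$, as in its derivation in \cite[\S4.3]{St}. There the even $k$, defined through $K_2=K(\sqrt{-1})$, have already produced the factor $1/2$ in front. Including them again would count that factor twice.
\end{rem}

\section{Consequence for ray class fields}\label{ray}

Theorem \ref{criterion} also makes the application in \cite[\S6]{St} explicit. Let $H$ be the Hilbert class field of $K$, and let $R_p$ be the ray class field of modulus $p\mO_K$, with no infinite places in the modulus.

\begin{cor}
Suppose that $K$ has a unit of norm $-1$, and let $p$ be an odd prime that splits completely in $K$. Then $R_p=H(\zeta_p+\zeta_p^{-1})$ if and only if every $-\epsilon_i^2$ is a primitive root modulo $\p$. Under GRH, these primes have density $c$.
\end{cor}

\begin{proof}
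By class field theory, $R_p$ contains $H(\zeta_p+\zeta_p^{-1})$, and $[R_p:H]$ is the index of $\psi(U)$. Since $p$ is unramified in $H$, the field $H(\zeta_p+\zeta_p^{-1})$ has degree $(p-1)/2$ over $H$. So the two fields agree exactly when $K$ has minimal index mod $p$. Now apply Theorems \ref{criterion} and \ref{main}.
\end{proof}

\end{document}
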